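\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in,letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\D}{\mathsf D}

\title[Solitary waves of the $abcd$ system]{Global branches of solitary waves of the Boussinesq $abcd$ system by the implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Boussinesq $abcd$ system is a model for long water waves of small amplitude. R.~M.~Chen and J.~Jin used analytic global bifurcation theory to construct two global curves of its solitary waves outside the Hamiltonian case. One starts at a stationary wave and ends in a loss of ellipticity. The other starts at a supercritical wave of the classical Boussinesq system and ends in a loss of ellipticity or in stagnation.

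We give a short proof of both theorems. Its main step shows, by the maximum principle, that the linearization at every monotone wave is invertible on even functions. The ordinary implicit function theorem then yields the entire curves. It also follows that they are analytic graphs over the parameter, and that the upper bounds which Chen and Jin place on the coefficients can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Solitary water waves entered science with the observations of Scott Russell. They were explained through the long wave models of Boussinesq and of Korteweg and de Vries many decades before they were constructed for the Euler equations; see \cite{AT1} for the exact theory. The model considered here is the system of Bona, Chen and Saut \cite{BCS},
\[
\left\{\begin{aligned}
&\eta_t+u_x+(u\eta)_x+au_{xxx}-b\eta_{xxt}=0,\\
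&u_t+\eta_x+uu_x+c\eta_{xxx}-du_{xxt}=0,
\end{aligned}\right.
\]
for the surface elevation $\eta$ and a horizontal velocity $u$. Without surface tension, $a+b+c+d=\frac13$. The profile of a solitary wave of speed $\lambda$ vanishes at infinity and solves
\begin{equation}\label{wave}
\left\{\begin{aligned}
&au''+b\lambda\eta''+u-(\lambda-u)\eta=0,\\
&d\lambda u''+c\eta''+\eta-\lambda u+\tfrac12u^2=0.
\end{aligned}\right.
\end{equation}
This system is said to lose ellipticity when $ac-bd\lambda^2$ vanishes.

For $b=d$ the problem is variational, and solitary waves have been found by minimization \cite{CNS,BCL}. Other existence results, based on topological and dynamical methods, are in \cite{Toland,Chen,BC}. For $b\ne d$, Chen and Jin \cite[Theorems 2.6 and 3.4]{CJ} obtained two global curves of even, monotone waves. (We use the numbering of the arXiv version.) Along the \emph{slow} curve, $a=c=-d=-\beta^2$ is fixed, with $\beta$ below a threshold, and the speed runs from zero to the value at which ellipticity is lost. Along the \emph{fast} curve, $\lambda>1$ and $k\in(0,\lambda)$ are fixed, $a=c=ks$, $b=s$, and $s$ varies. This curve ends with a loss of ellipticity or with $\max u\to\lambda$.

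Their proof, the only one we know of, rests on the analytic global bifurcation theory of Chen, Walsh and Wheeler \cite{CWW1,CWW}, which leaves four alternatives to be examined. Monotonicity is taken from the moving plane theorem of Busca and Sirakov \cite{BS}. Monotone fronts, and on the slow curve also blowup, are excluded by integral identities and algebraic estimates that differ from one family to the other. The threshold for $\beta$ comes from these estimates.

We reprove the two results as Theorems \ref{thm slow} and \ref{thm fast}, for all $\beta>0$ and all $k>0$. The point is that the curves have no singular points, so bifurcation theory is not needed. In suitable unknowns both problems are cooperative systems of two equations. Consider an even decaying solution of the system linearized at a monotone wave. Its components cannot have the same sign at $x=0$, by comparison with the derivative of the wave. They cannot have opposite signs either, since they would then drive each other away from zero. Hence the linearization is invertible (Lemma \ref{lem iso}). Compactness is just as quick: every nonzero constant state in the relevant range has an oscillatory mode, so a monotone wave cannot stay near it for long (Lemma \ref{lem compact}). One argument thus serves both families. Beyond elementary ODE theory, it uses only the implicit function theorem, the Fredholm alternative and the scalar maximum principle. No result of \cite{CJ} is used.

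The ingredients have precedents. Global continuation based on nondegeneracy is familiar from uniqueness proofs such as that of Frank and Lenzmann \cite{FL}. The closest results for two equations concern variational systems. Lopes \cite{Lopes} proved uniqueness for a family that contains our stationary problem, and An, Chern and Shi \cite{ACS} derived uniqueness from oscillation properties of linearized cooperative systems. The first half of our sign argument is a linear version of the sliding method \cite{BN}. The second half adapts the monotonicity of the initial value problem used by Amick and Toland \cite{AT2} and by Buffoni, Champneys and Toland \cite{BCT}, with a Wronskian as in Lenzmann \cite{Lenzmann}. The persistence of monotonicity, and the absence of standing monotone fronts at an unstable state, are ideas from the theory of monotone reaction--diffusion systems \cite{VVV,RMV,VV}. We prove the versions that we need.

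\section{Continuation from the stationary wave}\label{sec slow}

Fix $\alpha\in(0,1)$. As in \cite{CJ}, $\X$ and $\Y$ denote the spaces of even functions $\R\to\R^2$ that vanish at infinity and have finite $C^{2+\alpha}$ and $C^\alpha$ norm, respectively. By interpolation, the first two derivatives of an element of $\X$ also vanish at infinity. Inequalities between vectors are componentwise.

\subsection{Stationary solution and cooperative form}\label{subsec form}

Let $\beta>0$ and
\begin{equation}\label{par slow}
a=c=-d=-\beta^2,\qquad b=\tfrac13+\beta^2.
\end{equation}
Put $m=1/(3\beta^2)$ and $\lambda_*=(1+m)^{-1/2}$, and let $0\le\lambda<\lambda_*$. Add $(1+m)\lambda$ times the second equation of \eqref{wave} to the first. In terms of $u$ and $w:=\lambda u-\eta$, the system becomes
\begin{equation}\label{slow}
\left\{\begin{aligned}
&\beta^2Bu''+(\mu+u)w-Au-\gamma u^2=0,\\
&\beta^2w''-w+\tfrac12u^2=0,
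\end{aligned}\right.
\end{equation}
where
\[
A=1-\lambda^2,\qquad B=1-(1+m)\lambda^2,\qquad \mu=m\lambda,\qquad \gamma=\tfrac12(3+m)\lambda.
\]
Here $0<B\le A\le1$ and $ac-bd\lambda^2=\beta^4B$. At $\lambda=0$ we have the stationary solution
\begin{equation}\label{stationary}
w_0=-\eta_0=\tfrac32\operatorname{sech}^2\big(x/(2\beta)\big),\qquad u_0=\sqrt2\,w_0.
\end{equation}
For solutions in $\X$, the second equation of \eqref{slow} says that
\begin{equation}\label{green}
w(x)=\frac1{4\beta}\int_\R e^{-|x-y|/\beta}u(y)^2\,dy.
\end{equation}

We now isolate the features of \eqref{slow} that the fast family will share. Call a $2\times2$ matrix $M$ \emph{cooperative} if its off-diagonal entries are nonnegative. Call it \emph{stable} if, in addition, its diagonal entries are negative and $\det M>0$. A stable matrix has real negative eigenvalues, and the vector $e=-M^{-1}(1,1)^T$ satisfies $e>0$ and $Me<0$.

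Consider a system
\begin{equation}\label{sys}
\D U''+F(U)=0,\qquad U=(u,w),\qquad \D=\operatorname{diag}(D_1,D_2),\quad D_1,D_2>0,
\end{equation}
where $F$ is a quadratic polynomial map with $F(0)=0$ and Jacobian $F_U$. All coefficients depend analytically on a parameter $p$ in an interval $I$, with $p_*:=\sup I\notin I$. Fix $\ell\in(0,\infty]$ and set $Q=[0,\ell)\times[0,\infty)$. A \emph{monotone wave} is a solution $U\in\X$ such that
\[
U'<0\ \text{ on }(0,\infty)\qquad\text{and}\qquad u(0)<\ell.
\]
It is positive and takes its values in $Q$. We assume the following for all $p\in I$.
\begin{enumerate}[label=\rm(H\arabic*)]
\item\label{H1} On $Q$ we have $\partial_wF_2<0$. At points of $Q$ with $u>0$ we have $\partial_wF_1>0$ and $\partial_uF_2>0$.
\item\label{H2} Either $\partial_uF_1\le0$ on $Q$, or $u\,\partial_uF_1\le F_1$ on $Q$.
\item\label{H3} $F_U(0)$ is stable, and $\det F_U<0$ at every other zero of $F$ in $Q$.
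\item\label{H4} If a solution $(U,p)$ is close enough in $\X\times I$ to a given monotone wave, then $F_U(U(x))$ is cooperative for all $x$.
\end{enumerate}

\begin{lemma}\label{lem hyp slow}
System \eqref{slow} satisfies \ref{H1}--\ref{H4} with $p=\lambda$, $I=[0,\lambda_*)$ and $\ell=\infty$.
\end{lemma}

\begin{proof}
We have
\[
F_U=\begin{pmatrix}w-A-2\gamma u&\mu+u\\ u&-1\end{pmatrix},\qquad F_1-u\,\partial_uF_1=\mu w+\gamma u^2.
\]
This gives \ref{H1}, \ref{H2} and the stability of $F_U(0)$. At any other zero of $F$ in $Q$, we have $w=\frac12u^2$, and $u$ is the only positive root of
\[
F_1(u,\tfrac12u^2)=\tfrac12u\,(u^2-3\lambda u-2A).
\]
The derivative of this cubic equals $-\det F_U$ and is positive at that root. This proves \ref{H3}.

For \ref{H4} it suffices to show that $u\ge0$. Since $(U,\lambda)$ is close to a monotone wave, there is an $R$ such that $u>0$ on $[-R,R]$ and $A+\gamma u-w>0$ outside this interval. By \eqref{slow} and \eqref{green},
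\[
-\beta^2Bu''+(A+\gamma u-w)u=\mu w\ge0,
\]
so $u$ has no negative minimum.
\end{proof}

From here through Proposition \ref{prop cont}, we work with any system \eqref{sys} that satisfies \ref{H1}--\ref{H4}.

\subsection{Nodal pattern}

We shall apply the next lemma both to derivatives of solutions and to elements of the kernel of the linearization. It concerns linear problems
\begin{equation}\label{lin}
\D V''+M(x)V=0\ \text{ on }[0,\infty),\qquad V(0)\ge0,\qquad V(\infty)=0,
\end{equation}
where $\D$ is a positive diagonal matrix and $M$ is continuous and cooperative. Call $V$ \emph{strongly positive} if $V>0$ on $(0,\infty)$ and $(V_i(0),V_i'(0))\ne(0,0)$ for $i=1,2$.

\begin{lemma}[Positivity]\label{lem pos}\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item If the off-diagonal entries of $M$ are positive, then every nonzero solution $V\ge0$ of \eqref{lin} is strongly positive.
\item Let $V^n$ solve problems of the form \eqref{lin} with coefficients $\D^n$, $M^n$. Suppose that $V^n$ converges in $C^1$ to a strongly positive function, and that $M^n$ converges uniformly to a matrix function with a stable limit at infinity. Then $V^n>0$ on $(0,\infty)$ for large $n$.
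\end{enumerate}
\end{lemma}

Part (b) requires no lower bound on $\D^n$. This will matter in Section \ref{sec fast}.

\begin{proof}
Each component of a nonnegative solution of \eqref{lin} satisfies $D_iV_i''+M_{ii}V_i\le0$. By the strong maximum principle and Hopf's lemma,
\begin{equation}\label{smp}
V_i\equiv0,\quad\text{or else}\quad V_i>0\text{ on }(0,\infty)\ \text{ and }\ (V_i(0),V_i'(0))\ne(0,0).
\end{equation}
In (a), if one component vanishes identically, its equation forces the other to vanish as well. This proves (a).

In (b), choose $e>0$ and $R>0$ such that $M^n(x)e<0$ for $x\ge R$ and large $n$. Since $V^n(0)\ge0$, the $C^1$ convergence gives $V^n>0$ on $(0,R]$ for large $n$. Let $\theta\ge0$ be the least number for which $W=V^n+\theta e\ge0$ on $[R,\infty)$. If $\theta>0$, some component $W_i$ attains the minimum value zero at a point of $(R,\infty)$. At that point
\[
0\le(\D^nW''+M^nW)_i=\theta\,(M^ne)_i<0,
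\]
which is absurd. Hence $V^n\ge0$, and \eqref{smp} completes the proof.
\end{proof}

\subsection{Local theory}

The following lemma is the heart of the paper.

\begin{lemma}[Nondegeneracy]\label{lem iso}
If $U$ is a monotone wave or $U=0$, then $\D\partial_x^2+F_U(U)\colon\X\to\Y$ is an isomorphism.
\end{lemma}

\begin{proof}
The matrix $\D^{-1}F_U(0)$ is stable. In a suitable basis, $\partial_x^2+\D^{-1}F_U(0)$ is therefore triangular, with diagonal entries of the form $\partial_x^2-\sigma^2$, $\sigma>0$. These are invertible, which settles the case $U=0$.

Let $U$ be a monotone wave and $M=F_U(U)$. Multiplication by $M-F_U(0)$ is compact from $\X$ to $\Y$, since this matrix and its derivative vanish at infinity. By the Fredholm alternative, it suffices to rule out a nonzero element $\Phi=(\phi,\psi)$ of the kernel. As $\Phi'(0)=0$, we have $\Phi(0)\ne0$. After a possible change of sign of $\Phi$, two cases remain.

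\emph{Case 1: $\Phi(0)\ge0$.} The functions
\[
V_\theta=-U'\cos\theta+\Phi\sin\theta,\qquad 0\le\theta\le\pi,
\]
are nonzero solutions of \eqref{lin}, because $V_\theta(0)=\Phi(0)\sin\theta$ and $V_0=-V_\pi=-U'$. The set of $\theta$ for which $V_\theta\ge0$ on $[0,\infty)$ is closed. It is open in $[0,\pi]$ by parts (a) and (b) of Lemma \ref{lem pos}. But it contains $0$ and not $\pi$, a contradiction.

\emph{Case 2: $\phi(0)>0>\psi(0)$.} By \ref{H2}, one of the positive even functions $\rho=1$ and $\rho=u$ satisfies $D_1\rho''+M_{11}\rho\le0$. Let $[0,x_1)$ be the maximal interval on which $\phi>0>\psi$. On this interval \ref{H1} gives
\[
D_1(\rho\phi'-\rho'\phi)'\ge-M_{12}\,\rho\psi>0,\qquad D_2\psi''=-M_{21}\phi-M_{22}\psi<0.
\]
Both $\rho\phi'-\rho'\phi$ and $\psi'$ vanish at $0$. So $\phi/\rho$ increases and $\psi$ decreases on $[0,x_1)$. It follows that $x_1=\infty$ and $\psi\le\psi(0)<0$, whereas $\psi(\infty)=0$.
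\end{proof}

\subsection{Compactness}

We use Sturm's comparison in the following form, for $\sigma>0$:
\begin{equation}\label{sturm}
\text{no positive function satisfies $y''+\sigma^2y\le0$ on all of $[R,R+\pi/\sigma]$.}
\end{equation}
Indeed, the integral of $(y''+\sigma^2y)\sin\sigma(x-R)$ over this interval is $\sigma y(R)+\sigma y(R+\pi/\sigma)>0$.

\begin{lemma}\label{lem compact}
Let $U_n$ be monotone waves with parameters $p_n\to p\in I$, and let $U_n(0)$ stay in a compact subset of $Q$. Then a subsequence converges in $\X$ to a monotone wave.
\end{lemma}

\begin{proof}
Since $0<U_n\le U_n(0)$, the equation bounds $U_n$ in $C^4(\R)$. A subsequence converges in $C^2_{\rm loc}$ to an even solution $U=(u,w)$, nonincreasing on $[0,\infty)$ and with values in $Q$. Let $\bar U=U(\infty)$. As $U$ is bounded and $U''\to-\D^{-1}F(\bar U)$, we have $F(\bar U)=0$.

Suppose that $\bar U\ne0$. By \ref{H1}, $F_2(0,w)<0$ for $w>0$, so the first component of $\bar U$ is positive. Thus $N=\D^{-1}F_U(\bar U)$ has positive off-diagonal entries, and $\det N<0$ by \ref{H3}. Its larger eigenvalue is then positive, say $2\sigma^2$, and has a left eigenvector $\xi>0$. Let $N_n(x)$ be the matrix $\D^{-1}F_U(U_n(x))$ at the parameter $p_n$. Taking first $R$ and then $n$ large, we get $\xi N_n\ge\sigma^2\xi$ on $[R,R+\pi/\sigma]$. There the positive function $y=-\xi U_n'$ satisfies
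\[
y''=\xi N_nU_n'\le-\sigma^2y,
\]
contrary to \eqref{sturm}.

Hence $\bar U=0$. Since $0<U_n(x)\le U_n(R)$ for $|x|\ge R$, the convergence is uniform on $\R$. By interpolation it holds in $C^3(\R)$, and so in $\X$. The zero solution is locally unique, by Lemma \ref{lem iso} and the implicit function theorem. Therefore $U\ne0$.

Finally, $U$ is real analytic in $x$. If $u$ vanished at a point, it would vanish on a half-line and hence everywhere. Then $D_2w''(0)=-F_2(0,w(0))>0$, which is impossible at a maximum. So $u>0$, and Lemma \ref{lem pos}(a) applied to $-U'$ shows that $U$ is a monotone wave.
\end{proof}

\subsection{Global continuation}

\begin{proposition}\label{prop cont}
Every monotone wave with parameter $p_0\in I$ is the initial point of a real-analytic curve of monotone waves $U_p\in\X$, $p_0\le p<p_1$, such that either $p_1=p_*$, or $U_p(0)$ eventually leaves every compact subset of $Q$ as $p\nearrow p_1$.
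\end{proposition}

\begin{proof}
By Lemma \ref{lem iso} and the implicit function theorem, the solutions in $\X\times I$ near any monotone wave form an analytic graph over $p$. Close to that wave they are themselves monotone waves, by \ref{H4} and Lemma \ref{lem pos} with $V=-U'$. Local uniqueness also shows that two continuous curves $p\mapsto U_p$ of monotone waves that meet must agree on their common interval. So there is a maximal such curve $U_p$, $p_0\le p<p_1$, starting at the given wave, and it is analytic.

Suppose that $p_1<p_*$ and that $U_{p_n}(0)$ stays in a compact subset of $Q$ for some sequence $p_n\nearrow p_1$. By Lemma \ref{lem compact}, a subsequence of $U_{p_n}$ converges to a monotone wave with parameter $p_1$. The local graph through this wave meets our curve and extends it past $p_1$. This contradicts maximality.
\end{proof}

We return to \eqref{slow}. It remains to recover the shape of $\eta$ and to bound the amplitude.

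\begin{lemma}\label{lem bound}
Let $(u,w)$ be a monotone wave of \eqref{slow}, and let $\eta=\lambda u-w$. Then $\eta'>0$ on $(0,\infty)$, $\eta<0$ on $\R$, and
\[
\lambda u(0)<w(0)\le e^{1+\pi}(4+5\gamma^2).
\]
\end{lemma}

\begin{proof}
Put $q=A+\lambda u>0$. Multiply the equations in \eqref{slow} by $\lambda$ and $-B$ and add them. The result is
\begin{equation}\label{eta}
\beta^2B\eta''=q\eta+\tfrac12u^2.
\end{equation}
Dividing by $q$ and differentiating, we find that $y=\eta'$ satisfies
\[
\beta^2B\,(y'/q)'-y=\frac{u(2A+\lambda u)}{2q^2}\,u'<0\quad\text{on }(0,\infty).
\]
So $y$ has no nonpositive interior minimum. As $y(0)=y(\infty)=0$, we get $\eta'>0$ on $(0,\infty)$. Hence $\eta<0$, that is, $\lambda u<w$.

By \eqref{sturm}, there is a point $x\in[\beta,(1+\pi)\beta]$ where $-\beta^2u''<u$. At this point the first equation of \eqref{slow} gives $w(x)<2+\gamma u(x)$. On the other hand, restricting the integral in \eqref{green} to $[-x,x]$ gives
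\[
w(x)\ge\tfrac14(1-e^{-2})\,u(x)^2\ge\tfrac15u(x)^2.
\]
Thus $w(x)<2+\gamma\sqrt{5w(x)}$, and so $w(x)<4+5\gamma^2$. By \eqref{green} again, $w(0)\le e^{x/\beta}w(x)$.
\end{proof}

\begin{theorem}[Slow waves]\label{thm slow}
Let $\beta>0$ be arbitrary and assume \eqref{par slow}. There is a real-analytic curve of solutions $(u_\lambda,\eta_\lambda)\in\X$ of \eqref{wave}, starting at \eqref{stationary}, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item \textup{(Symmetry and monotonicity)} Each solution is even, with $u_\lambda>0>\eta_\lambda$ on $\R$ and $u_\lambda'<0<\eta_\lambda'$ on $(0,\infty)$.
\item \textup{(Loss of ellipticity)} The curve is defined for all speeds
\[
0\le\lambda<\lambda_*=\Big(1+\frac1{3\beta^2}\Big)^{-1/2}.
\]
\item \textup{(Local uniqueness)} At each point of the curve, the linearization of \eqref{wave} is an isomorphism $\X\to\Y$, and all nearby solutions in $\X\times[0,\lambda_*)$ lie on the curve.
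\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem hyp slow}, Proposition \ref{prop cont} applies to the monotone wave $(u_0,w_0)$. It gives a curve $U_\lambda$ on an interval $[0,\lambda_1)$ with $\lambda_1>0$. By Lemma \ref{lem bound}, (a) holds and $U_\lambda(0)$ stays bounded as $\lambda\nearrow\lambda_1$. Hence $\lambda_1=\lambda_*$. Systems \eqref{wave} and \eqref{slow} differ by invertible linear changes of the unknowns and of the equations, so (c) follows from Lemma \ref{lem iso}.
\end{proof}

\begin{remark}
The parametrization $\lambda=\lambda_*t/(1+t)$, $0<t<\infty$, gives the statement of \cite[Theorem 2.6]{CJ}. By (c), our curve contains the local curve of that paper. The counterpart of \eqref{eta} in \cite[(2.12)]{CJ} is printed with $1-\lambda^2-\lambda u$ in place of $q$; elimination from \eqref{wave} gives the sign used here.
\end{remark}

\section{Continuation from the supercritical Boussinesq waves}\label{sec fast}

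Fix $\lambda>1$ and $k>0$, and let
\begin{equation}\label{par fast}
a=c=ks,\qquad b=s,\qquad d=\tfrac13-(2k+1)s.
\end{equation}
At $s=0$, for $u<\lambda$, system \eqref{wave} reduces to
\begin{equation}\label{base}
\eta=h(u):=\frac u{\lambda-u},\qquad \frac\lambda3u''+G(u)=0,\qquad G(u):=h(u)-\lambda u+\tfrac12u^2.
\end{equation}
The function $G$ is strictly convex, with $G(0)=0$ and $G'(0)=\lambda^{-1}-\lambda<0$. There is a unique nonzero even solution $U_f=(u_f,\eta_f)$ that vanishes at infinity. All its derivatives vanish at infinity too, and $-U_f'$ is strongly positive. These classical facts are recalled in Appendix \ref{app}.

\subsection{Cooperative form}

Here the original unknowns $U=(u,\eta)$ will do, so $\eta$ plays the role of $w$. Set
\begin{gather*}
f=u-(\lambda-u)\eta,\qquad g=\eta-\lambda u+\tfrac12u^2,\\
s_*=\frac{\lambda^2}{3\big((2k+1)\lambda^2+k^2\big)},\qquad D_1=\frac\lambda3\Big(1-\frac s{s_*}\Big),\qquad D_2=\lambda s.
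\end{gather*}
Then $bd\lambda^2-ac=D_1D_2$. Subtract $k/\lambda$ times the first equation of \eqref{wave} from the second, and use the result to remove $u''$ from the first. For $0\le s<s_*$ this yields the equivalent system
\begin{equation}\label{fast}
\left\{\begin{aligned}
&D_1u''+F_1=0,&\qquad F_1&:=g-(k/\lambda)f,\\
&D_2\eta''+F_2=0,&\qquad F_2&:=f-(ks/D_1)F_1.
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{lem hyp fast}
System \eqref{fast} satisfies \ref{H1}--\ref{H4} with $p=s$, $I=(0,s_*)$ and $\ell=\lambda$. The matrix $F_U(0)$ is stable for $s=0$ as well.
\end{lemma}

\begin{proof}
Let $0\le s<s_*$. On the open set $\{u<\lambda,\ \eta>-1\}$, which contains $Q$, the gradients $\nabla g=(u-\lambda,1)$ and $\nabla f=(1+\eta,u-\lambda)$ have signs $(-,+)$ and $(+,-)$. So $\nabla F_1$ and $\nabla F_2$ also have signs $(-,+)$ and $(+,-)$. This gives \ref{H1}, \ref{H2} and \ref{H4}.

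The zeros of $F$ are given by $\eta=h(u)$ and $G(u)=0$. At such a point
\[
\det F_U=\det\frac{\partial(g,f)}{\partial(u,\eta)}=(\lambda-u)^2-\frac\lambda{\lambda-u}=-(\lambda-u)\,G'(u).
\]
We have $G'(0)<0$, and by convexity $G'>0$ at a positive zero of $G$. This gives \ref{H3}.
\end{proof}

\subsection{Local solutions}

Since $D_2=0$ at $s=0$, the first step away from $U_f$ is a singular perturbation. It becomes regular once we solve the first equation of \eqref{wave}, which is linear in $\eta$.

\begin{lemma}\label{lem local}
For small $s>0$, system \eqref{fast} has a monotone wave $U_s$, continuous in $s$, with $\|U_s-U_f\|_\X=O(s)$. There are no other solutions with $s>0$ in a neighborhood of $(U_f,0)$ in $\X\times\R$.
\end{lemma}

\begin{proof}
Let $E_j$ be the Banach space of even $C^j$ functions whose derivatives of order at most $j$ vanish at infinity. Fix $j\ge0$. Let $u$ range over a small ball about $u_f$ in $E_{j+2}$, on which $\lambda-u\ge\delta>0$. For $s>0$, the operator
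\[
P=\lambda-u-\lambda s\,\partial_x^2\colon E_{j+2}\to E_j
\]
is a compact perturbation of the isomorphism $\lambda-\lambda s\,\partial_x^2$. The maximum principle gives $\delta\|z\|_\infty\le\|Pz\|_\infty$ for every $C^2$ function $z$ vanishing at infinity, so $P$ is invertible. Applying the same inequality successively to $z',\dots,z^{(j)}$, we see that $P^{-1}\colon E_j\to E_j$ is bounded uniformly in $u$ and $s$.

With $\eta=h(u)+z$, the first equation of \eqref{wave} reads
\[
z=z(u,s):=sP^{-1}\big(ku+\lambda h(u)\big)''.
\]
This map is smooth for $s>0$, and
\[
z_u\phi=P^{-1}\big[s\,(k\phi+\lambda h'(u)\phi)''+z\phi\big].
\]
Hence $z\in E_j$ and $z_u\colon E_{j+2}\to E_j$ are $O(s)$ in norm, uniformly in $u$. Put $z(u,0)=0$. What remains of the system is the first equation of \eqref{fast}, namely
\[
\mathscr G(u,s):=D_1u''+G(u)+(1+k-ku/\lambda)\,z(u,s)=0\quad\text{in }E_j.
\]
Both $\mathscr G$ and $\mathscr G_u$ are continuous up to $s=0$, and $\mathscr G(u_f,s)=O(s)$.

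The operator $\mathscr G_u(u_f,0)=\frac\lambda3\partial_x^2+G'(u_f)$ is a compact perturbation of the isomorphism $\frac\lambda3\partial_x^2+G'(0)$. If $\phi$ is in its kernel, the Wronskian $\phi'u_f'-\phi u_f''$ is constant, hence zero. Since $u_f''(0)\neq0$, we get $\phi(0)=\phi'(0)=0$, and so $\phi=0$. Thus $\mathscr G_u(u_f,0)$ is invertible. The implicit function theorem with a continuous parameter gives a locally unique solution $u_s=u_f+O(s)$ in $E_{j+2}$, and then $\eta_s=\eta_f+O(s)$ in $E_j$. Both are continuous in $s$. The choice $j=3$ gives the curve and the estimate in $\X$, and the choice $j=0$ gives the uniqueness.

For small $s$ we have $u_s<\lambda$ and $\eta_s>-1$, so $F_U(U_s)$ is cooperative. As $s\searrow0$, this matrix converges uniformly to its value at $s=0$, whose limit at infinity is stable. Also $-U_s'\to-U_f'$ in $C^1$. By Lemma \ref{lem pos}(b), $U_s$ is a monotone wave for small $s>0$.
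\end{proof}

\subsection{Global continuation}

\begin{theorem}[Fast waves]\label{thm fast}
Let $\lambda>1$ and $k>0$ be arbitrary and assume \eqref{par fast}. There are $s_1\in(0,s_*]$ and a real-analytic curve of solutions $(u_s,\eta_s)\in\X$ of \eqref{wave}, $0<s<s_1$, which tends to $(u_f,\eta_f)$ in $\X$ as $s\searrow0$ and has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item \textup{(Symmetry and monotonicity)} Each solution is even, with $0<u_s<\lambda$ and $\eta_s>0$ on $\R$, and $u_s'<0$ and $\eta_s'<0$ on $(0,\infty)$.
\item \textup{(Loss of ellipticity or stagnation)} Either
\[
s_1=s_*=\frac{\lambda^2}{3\big((2k+1)\lambda^2+k^2\big)}\qquad\text{or}\qquad\lim_{s\nearrow s_1}\,\inf_\R\,(\lambda-u_s)=0.
\]
\item \textup{(Local uniqueness)} At each point of the curve, the linearization of \eqref{wave} is an isomorphism $\X\to\Y$. All solutions with $s>0$ near such a point, or near $(U_f,0)$, lie on the curve.
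\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem hyp fast}, Proposition \ref{prop cont} extends the curve of Lemma \ref{lem local} to an interval $(0,s_1)$. It consists of monotone waves, which is (a). Its analyticity and (c) follow from Lemmas \ref{lem iso} and \ref{lem local}.

At $x=0$ we have $u_s''\le0$ and $\eta_s''\le0$, so the first equation of \eqref{wave} gives
\[
0<\eta_s(0)\le\frac{u_s(0)}{\lambda-u_s(0)}.
\]
Hence $U_s(0)$ stays in a compact subset of $Q$ along any sequence on which $u_s(0)$ stays away from $\lambda$. If $s_1<s_*$, Proposition \ref{prop cont} therefore forces $u_s(0)\to\lambda$ as $s\nearrow s_1$. This is (b).
\end{proof}

\begin{remark}
The parametrization $s=s_1t/(1+t)$, $0<t<\infty$, gives the statement of \cite[Theorem 3.4]{CJ}. The global curve there lies in $\{s>0\}$, so only that half of the local curve is involved, and by (c) our curve contains it. We make no claim for $s<0$. In \cite{CJ} the local curve is obtained by applying the implicit function theorem directly to \eqref{wave}, as a map $\X\times\R\to\Y$. At $s=0$, however, the first component of the linearization takes values in $C^{2+\alpha}$, so the linearization is not onto $\Y$. This is why we eliminate $\eta$ in Lemma \ref{lem local}.
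\end{remark}

\appendix

\section{The classical Boussinesq wave}\label{app}

We verify the facts stated after \eqref{base}; see also \cite{Chen}. Let $W(u)=\int_0^uG$ for $u<\lambda$. Recall that $G$ is strictly convex with $G(0)=0>G'(0)$, and note that $W\to+\infty$ as $u\nearrow\lambda$. So $W$ has a double zero at $0$ and exactly one other zero $u_m$. Moreover $0<u_m<\lambda$, $W<0$ on $(0,u_m)$, and $G(u_m)>0$.

A decaying solution of \eqref{base} satisfies
\[
\tfrac\lambda6(u')^2=-W(u).
\]
If it is even and nonzero, it must therefore have $u(0)=u_m$ and $u'(0)=0$. Conversely, the solution $u_f$ with these initial values is even, satisfies the same identity, and has $u_f''(0)<0$. The identity shows that $u_f'<0$ on $(0,\infty)$ and that $u_f$ and $u_f'$ tend to zero. By the equation, so do all higher derivatives. Since $h'>0$, the function $\eta_f=h(u_f)$ has $\eta_f'<0$ on $(0,\infty)$ and $\eta_f''(0)<0$. Thus $-U_f'$ is strongly positive.

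\end{document}
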